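\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\VD}{\mathsf{VD}}
\newcommand{\FVD}{\mathsf{FVD}}
\newcommand{\CVD}{\mathsf{CVD}}
\newcommand{\mCVD}{\overline{\mathsf{CVD}}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\FVR}{\mathrm{FVR}}

\title{A Short Proof of the Vertex Bound for\\ Abstract Color Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae, Oliver, and Papadopoulou showed that the minimal and the maximal order-$k$
abstract color Voronoi diagram of $n$ sites each have at most $4k(n-k)-2n$
vertices, and that this is best possible. We give a short proof of their theorem.
It uses one linear functional on functions of a set of colors. The functional
turns Euler's formula for ordinary Voronoi diagrams into a count at order $k$,
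and it reduces the analysis of unbounded edges to the fact that a list meeting a
set has a first entry in that set. An explicit family of parabolas attains the
bound for both diagrams and all orders at once.
\end{abstract}

\section{Introduction}

The order-$k$ Voronoi diagram of $n$ sites groups the points of the plane by
their $k$ nearest sites. Its size is $O(k(n-k))$. This was proved by
Lee~\cite{Lee} for point sites, by Papadopoulou and Zavershynskyi~\cite{PZ} for
line segments, and by Bohler et al.~\cite{BCKLPZ} for the abstract Voronoi
diagrams of Klein~\cite{Klein}, in which axioms on bisecting curves take the place
of distances.

When the sites carry $m\le n$ colors, one can rank colors instead of sites.
Ranking them by their nearest sites gives the \emph{minimal} order-$k$ color
diagram $\CVD_k(S)$, and ranking them by their farthest sites gives the
\emph{maximal} one, $\mCVD_k(S)$. For $k=m-1$ these are the farthest color and the
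Hausdorff Voronoi diagram. Bae, Oliver, and Papadopoulou introduced both families
in~\cite{BOP25}, where they obtained the vertex bound $4k(n-k)-2n$ for points under
convex distance functions. In~\cite{BOP26} they proved it in the abstract model,
which also covers segments, disks, and disjoint polygons.

The proof in~\cite{BOP26}, the only one we know of, has two steps. The first
classifies the features of certain refined diagrams and applies a colored
version~\cite{BOP25} of the sampling method of Clarkson and Shor~\cite{CS}. This
leads to two systems of linear equations that relate vertices to unbounded edges.
The second step bounds the unbounded edges through circular sequences of colored
permutations, extending uncolored arguments from~\cite{GP,AG,BCKLPZ}. It takes
seven lemmas, with cases according to the sizes of the color classes and the
positions of the switches. Tightness comes from two extremal sequences and a lemma
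of~\cite{BCKLPZ} that realizes such sequences by curves.

\paragraph{Contribution.}
We reprove the bound and its tightness (Theorem~\ref{thm:main}). For $k=1$ the
argument is familiar. The nearest and farthest diagrams of a set $T$ have between
$2$ and $2|T|-2$ unbounded edges, and hence at most $2|T|-4$ vertices. We show that
this argument survives the application of a linear functional $W$, which counts
every order-$k$ vertex once and satisfies
\[
  W(2|T|-4)=4k(n-k)-2n .
\]

The two-step plan is that of~\cite{BOP26}. So is the idea of charging a switch to
its earlier site for a lower bound and to its later site for an upper bound. The
functional is an algebraic form of the sampling in~\cite{CS,BOP25}. What is new is
that the same functional also carries out the second step. Each of the two bounds
there then takes one paragraph, without cases. No refined diagrams or linear
systems are needed, and the extremal example is given by a formula. We use no
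result of~\cite{BOP25,BOP26}, only the classical facts on ordinary diagrams stated
in the next section.

\section{Review on abstract Voronoi diagrams}\label{sec:review}

Let $S$ be a set of $n$ sites. Each pair $p\ne q$ has a \emph{bisector} $J(p,q)$,
a curve that splits the plane into two open sets $D(p,q)$ and $D(q,p)$. At a point
of $D(p,q)$ we call $p$ \emph{nearer} than $q$, and $q$ \emph{farther} than $p$.
At a point of $J(p,q)$ the two sites are \emph{tied}. For $p\in T\subseteq S$ put
\[
  \VR(p,T)=\bigcap_{q\in T\setminus\{p\}}D(p,q),\qquad
  \FVR(p,T)=\bigcap_{q\in T\setminus\{p\}}D(q,p).
\]
The boundaries of these regions form the nearest diagram $\VD(T)$ and the farthest
diagram $\FVD(T)$, respectively. The bisector system is \emph{admissible} if the
following hold for all nonempty $T\subseteq S$.
\begin{itemize}
\item[(A1)] The regions $\VR(p,T)$ are nonempty and path-connected.
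\item[(A2)] Their closures cover the plane.
\item[(A3)] Adding the point at infinity turns each bisector into a Jordan curve
  on the sphere through that point.
\item[(A4)] Two bisectors have finitely many common points and cross at each.
\end{itemize}
We use three standard properties of admissible systems.
\begin{itemize}
\item[(F1)] At every point, ``nearer than or tied with'' is a total preorder on
  $S$~\cite{Klein,BLPZ}.
\item[(F2)] For $|T|\ge2$, the diagram $\VD(T)$ is a finite plane graph whose faces
  are the $|T|$ regions $\VR(p,T)$, and these are simply connected~\cite{Klein}.
\item[(F3)] For $|T|\ge2$, the diagram $\FVD(T)$ is a tree~\cite{MMR}.
\end{itemize}
Like~\cite{BOP26}, we assume \emph{general position}. All we need from it is that
no four sites are tied at a point. The vertices of $\VD(T)$ and $\FVD(T)$ then have
degree three.

Following~\cite{BCKLPZ}, fix a large Jordan curve $\Gamma$ that has all crossings
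of bisectors in its interior and crosses each bisector exactly twice. The unbounded
edges of a diagram correspond to its points on $\Gamma$. An edge with two unbounded
ends counts twice.

\section{Defining abstract color Voronoi diagrams}

Let $\kappa\colon S\to K$ be a coloring onto a set $K$ of $m$ colors, and fix
$1\le k\le m-1$. We treat the two diagrams together. In the \emph{minimal setting}
the word \emph{ahead} means nearer, and in the \emph{maximal setting} it means
farther. A site is a \emph{leader} at a point $x$ if no site of its own color is
ahead of it at $x$. Colors are ranked at $x$ by their leaders.

Label each cell of the arrangement of bisectors with the set of its first $k$
colors, and merge adjacent cells with equal labels. The remaining boundaries form
the \emph{order-$k$ diagram}: $\CVD_k(S)$ in the minimal setting and $\mCVD_k(S)$ in
the maximal one. These are the diagrams of~\cite{BOP26}. A \emph{vertex} is a point
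of the diagram near which the diagram is not a piece of a single bisector $J(p,q)$.
Thus, as in~\cite{BOP26}, we count the points of degree two where the diagram passes
from one bisector to another, as well as the branch points.

A \emph{tie} consists of a point $x$ and a maximal set $P$ of at least two sites
tied at $x$. We write $A$ for the set of sites ahead of $P$ at $x$. A tie is
\emph{triple} if $|P|=3$. It is a \emph{switch} if $x\in\Gamma$, in which case
$|P|=2$. For any sets $P,A\subseteq S$ under discussion we put
\[
  c=|\kappa(P)|,\qquad j=|\kappa(A)| .
\]

\begin{lemma}\label{lem:vertex}
Every vertex of the order-$k$ diagram is the point of a triple tie with
\begin{equation}\label{eq:vertex}
  \kappa(P)\cap\kappa(A)=\emptyset\qquad\text{and}\qquad j<k<j+c .
\end{equation}
If $m=n$, the point of every such tie is a vertex.
\end{lemma}

\begin{proof}
Strict comparisons at a point $x$ persist near $x$. So if $x$ is on the diagram,
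the colors of ranks $k$ and $k+1$ have tied leaders at $x$, and the labels near $x$
depend only on the order of the leaders in this tie. If there are just two such
leaders, the diagram agrees with their bisector near $x$. At a vertex there are
therefore three, and they form the set $P$ of a triple tie. As they are leaders,
$\kappa(P)\cap\kappa(A)=\emptyset$. Their colors have the ranks $j+1,\dots,j+c$,
and these include $k$ and $k+1$.

Conversely, the three bisectors of a triple tie cut a small neighborhood of its
point into six sectors, which carry the six orders of $P$. If $m=n$ and
\eqref{eq:vertex} holds, three different labels occur in these sectors, so the
point is a vertex.
\end{proof}

\section{Combinatorial complexity}\label{sec:complexity}

Let $Q$ range over the subsets of $K$, and let $T=\kappa^{-1}(Q)$ be the set of
sites with a color in $Q$. Any quantity that depends on $T$ is regarded as a
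function of $Q$. For $a\in K$ let $z_a$ be the indicator of $a\notin Q$. Every real
function of $Q$ is, in a unique way, a multilinear polynomial in the $z_a$. Hence we
can define a linear functional $W$, the \emph{weight}, by
\begin{equation}\label{eq:W}
  W\Bigl(\prod_{a\in H}z_a\Bigr)=\max\{k-|H|,\,0\}^2\qquad(H\subseteq K).
\end{equation}

For $P,A\subseteq S$ let $[P,A]$ be the indicator that $P\subseteq T$ and
$A\cap T=\emptyset$. If $\kappa(P)$ meets $\kappa(A)$, this is the zero function.
Otherwise
\[
  [P,A]=\prod_{a\in\kappa(P)}(1-z_a)\prod_{a\in\kappa(A)}z_a .
\]
Each factor $1-z_a$ takes a finite difference in~\eqref{eq:W}. So $W[P,A]$ is given
by the following table, in which each row lists the differences of the row above.
\[
\begin{array}{c|ccccccc}
 k-j & \le 0 & 1 & 2 & 3 & 4 & 5 & \cdots\\ \hline
 c=0 & 0 & 1 & 4 & 9 & 16 & 25 & \cdots\\
 c=1 & 0 & 1 & 3 & 5 & 7 & 9 & \cdots\\
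 c=2 & 0 & 1 & 2 & 2 & 2 & 2 & \cdots\\
 c=3 & 0 & 1 & 1 & 0 & 0 & 0 & \cdots
\end{array}
\]

\begin{lemma}\label{lem:W}
The weight has the following properties.
\begin{itemize}
\item[(a)] If $|P|\le3$, then $W[P,A]\ge0$. If \eqref{eq:vertex} holds as well,
  then $W[P,A]=1$.
\item[(b)] If $|P|=2$ and $A\subseteq A'$, then $W[P,A]\ge W[P,A']$.
\item[(c)] If a function $X$ equals $\alpha|T|+\beta$ whenever $|T|\ge2$, then
  $W(X)=\alpha(2k-1)n+\beta k^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is read off the table. In (b), either $\kappa(A')$ meets $\kappa(P)$ and
the right side is $0$, or both sides lie in the same row $c\in\{1,2\}$, and these
rows are nondecreasing.

For (c), the function $1=[\emptyset,\emptyset]$ has weight $k^2$, and
$|T|=\sum_{p\in S}[\{p\},\emptyset]$ has weight $(2k-1)n$. The difference
$X-\alpha|T|-\beta$ is a linear combination of the indicators of $Q=\emptyset$ and
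of $Q=\{a\}$, $a\in K$. All monomials of these have degree at least $m-1\ge k$, and
thus weight $0$.
\end{proof}

Now define two functions of $Q$,
\[
  v=\sum_{\text{triple ties}}[P,A],\qquad u=\sum_{\text{switches}}[P,A].
\]
For $|T|\ge2$ they count the vertices and the unbounded edges of $\VD(T)$ in the
minimal setting, and those of $\FVD(T)$ in the maximal setting.

\begin{lemma}\label{lem:euler}
The order-$k$ diagram has at most $W(v)$ vertices, and
\[
  W(v)=\begin{cases}
    2(2k-1)n-2k^2-W(u) & \text{in the minimal setting,}\\
    W(u)-2k^2 & \text{in the maximal setting.}
  \end{cases}
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:vertex} and~\ref{lem:W}(a). Let
$|T|\ge2$. With a vertex added at infinity, $\VD(T)$ has $v+1$ vertices,
$(3v+u)/2$ edges, and $|T|$ faces. The faces are simply connected by (F2), so the
graph is connected, and Euler's formula gives $v=2|T|-2-u$. In the maximal setting,
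(F3) gives a tree with $u$ leaves and $v$ nodes of degree three, so $v=u-2$. Apply
Lemma~\ref{lem:W}(c) to $v+u$ in the first case and to $v-u$ in the second.
\end{proof}

It remains to bound $W(u)$ and to give an extremal example. Both of the following
lemmas are proved in Section~\ref{sec:bounds}.

\begin{lemma}\label{lem:u}
In both settings, $2k^2\le W(u)\le 2(2k-1)n-2k^2$.
\end{lemma}

\begin{lemma}\label{lem:example}
For every $n\ge2$ there is an admissible system of $n$ sites in general position
in which any three sites are tied at exactly two points.
\end{lemma}

\begin{theorem}[\cite{BOP26}]\label{thm:main}
Let $S$ be a set of $n$ sites in $m$ colors with an admissible bisector system in
general position, and let $1\le k\le m-1$. Then each of $\CVD_k(S)$ and
$\mCVD_k(S)$ has at most $4k(n-k)-2n$ vertices. The bound is tight: for every
$n\ge2$, one system with $m=n$ attains it for both diagrams and all $k$.
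\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:euler} and~\ref{lem:u}, in either setting the number of vertices
is at most
\[
  2(2k-1)n-4k^2=4k(n-k)-2n .
\]

For tightness, give distinct colors to the sites of Lemma~\ref{lem:example} and fix
either setting. By Lemma~\ref{lem:vertex}, each of the $2\binom n3$ triple ties
gives a vertex at exactly two orders, $j+1$ and $j+2$, both between $1$ and $n-1$.
So the diagrams of orders $1,\dots,n-1$ have $4\binom n3$ vertices in total. Their
upper bounds add up to
\[
  \sum_{k=1}^{n-1}\bigl(4k(n-k)-2n\bigr)=4\binom{n+1}3-4\binom n2=4\binom n3 ,
\]
so each of them is attained.
\end{proof}

\section{Tight bounds at infinity -- Proving Lemmas~\ref{lem:u}
and~\ref{lem:example}}\label{sec:bounds}

Choose a point of $\Gamma$ on no bisector, and number the sites $1,\dots,n$ from
front to back in their order at that point. Walk once around $\Gamma$ from there.
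Two sites $s<t$ switch twice. At their \emph{first} switch $t$ moves ahead of $s$,
and at their \emph{second} switch $s$ moves ahead of $t$ again. Write $u=u_1+u_2$,
where $u_1$ collects the terms of the first switches and $u_2$ those of the second.
Walking in the opposite direction exchanges $u_1$ and $u_2$. For Lemma~\ref{lem:u}
it is therefore enough to show that
\[
  W(u_1)\ge k^2\qquad\text{and}\qquad W(u_2)\le(2k-1)n-k^2 .
\]

\subsection{Deriving the lower bound}

Fix a site $t$. List the sites larger than $t$ as $s_1,s_2,\dots$ in the order of
their first switches with $t$. At the first switch of $t$ and $s_i$, every site
ahead of them belongs to $B_i=\{1,\dots,t-1\}\cup\{s_1,\dots,s_{i-1}\}$. By
Lemma~\ref{lem:W}(b), the term of this switch has weight at least
$W[\{t,s_i\},B_i]$. Now $[\{t,s_i\},B_i]$ indicates that $t=\min T$ and that $s_i$
is the first entry of the list that lies in $T$. If $|T|\ge2$, this is true for
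exactly one pair $(t,i)$. Hence these indicators, over all $t$ and $i$, add up to
$1$ whenever $|T|\ge2$. Lemma~\ref{lem:W}(c) gives $W(u_1)\ge k^2$.

\subsection{Deriving the upper bound}

Fix a site $t$. This time list the sites smaller than $t$ as $s_1,s_2,\dots$ in the
order of their second switches with $t$. At the second switch of $t$ and $s_i$, all
sites of $B_i=\{s_1,\dots,s_{i-1}\}$ are back ahead of $t$. By
Lemma~\ref{lem:W}(b), the term of this switch has weight at most
$W[\{t,s_i\},B_i]$. Now $[\{t,s_i\},B_i]$ indicates that $t\in T$ and that $s_i$ is
the first entry of the list that lies in $T$. This is true for exactly one $i$ if
$t\in T\setminus\{\min T\}$, and for no $i$ otherwise. Hence these indicators, over
all $t$ and $i$, add up to $|T|-1$ whenever $|T|\ge2$. Lemma~\ref{lem:W}(c) gives
$W(u_2)\le(2k-1)n-k^2$. This proves Lemma~\ref{lem:u}.\qed

\subsection{The tightness}

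\begin{proof}[Proof of Lemma~\ref{lem:example}]
The example is based on the moment curve $(\theta,\theta^2,\theta^3)$. Take
algebraically independent reals $0<\theta_1<\dots<\theta_n$ and put
\[
  f_i(\xi,\eta)=\theta_i\eta+\theta_i^2-\theta_i^3\xi^2,\qquad
  D(i,l)=\{f_i<f_l\}.
\]
For $i<l$, the set $D(i,l)$ is the region above the parabola $J(i,l)$ given by
\[
  \eta=b_{il}(\xi):=(\theta_i^2+\theta_i\theta_l+\theta_l^2)\,\xi^2
  -(\theta_i+\theta_l).
\]
So (A3) holds. Off the parabolas the values $f_i$ are distinct, which gives (A2).
Different parabolas have different constant terms, so their difference has at most
two roots, and these are simple. This gives (A4).

For $h<i<l$ we have
\begin{equation}\label{eq:gap}
  b_{hi}(\xi)-b_{il}(\xi)
  =(\theta_l-\theta_h)\bigl(1-(\theta_h+\theta_i+\theta_l)\,\xi^2\bigr).
\end{equation}
This has two roots, so $h,i,l$ are tied at exactly two points. The region
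$\VR(i,T)$ is given by
\[
  \max_{l\in T,\ l>i}b_{il}(\xi)<\eta<\min_{h\in T,\ h<i}b_{hi}(\xi),
\]
where an empty range imposes no condition. By~\eqref{eq:gap}, the values of $\xi$
for which some $\eta$ qualifies form an open interval containing $0$. The region is
thus nonempty and path-connected, which is (A1).

Finally, general position holds in its strictest form: three bisectors share a
point only if they are the three bisectors of three sites. Indeed, if three of the
parabolas share a point, the determinant with the corresponding rows
$(1,\ \theta_i+\theta_l,\ \theta_i^2+\theta_i\theta_l+\theta_l^2)$ vanishes. Unless
the three pairs form a triangle, some index $i$ occurs in only one of them. The
coefficient of $\theta_i^2$ in the determinant is then, up to sign, the difference
of the middle entries of the other two rows. So the determinant is a nonzero integer
polynomial in $\theta_1,\dots,\theta_n$, and it cannot vanish.
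\end{proof}

\section{Concluding remarks}

The link between $W$ and the Clarkson--Shor method is as follows. Omit each color
from $Q$ independently with probability $\rho$. Then $W(X)$ is the coefficient of
$\rho^{k-1}$ in $(1+\rho)(1-\rho)^{-3}\,\mathbf{E}[X]$, as one checks on monomials.
An inequality between expectations does not pass to coefficients, which is why the
bounds $2\le u\le2|T|-2$ cannot be used as they stand. Section~\ref{sec:bounds}
proves them term by term, through comparisons that $W$ respects.

The same two paragraphs also give the bounds of~\cite{BOP26} on circular sequences
of colored permutations. In~\eqref{eq:W}, replace $h^2$, where
$h=\max\{k-|H|,0\}$, by $h(h+1)/2$. For $j<k$, the rows $c=1$ and $c=2$ of the table
become $k-j$ and $1$. Then $W(u)$ is the quantity called $G_k$ in that paper, while
$W(1)=k(k+1)/2$ and $W(|T|)=kn$. The argument uses only that each pair switches
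twice, and it yields $k(k+1)\le G_k\le k(2n-k-1)$.

\end{document}
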